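\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfk}{\mathfrak{b}}
\newcommand{\dfk}{\mathfrak{d}}
\newcommand{\res}{\mathbin{\upharpoonright}}
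\newcommand{\dlim}{\operatorname{lim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}

\title{Derived limits and the choice of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additivity of strong homology with coefficients in an abelian group $G$ is governed by the derived limits $\dlim^n \A_G$ of an inverse system indexed by ${}^\omega\omega$. The known consistency results for these limits do not distinguish one characteristic from another. We prove, relative to ZFC alone, that the first degree in which $\dlim^n\A_F$ is nonzero can be prescribed independently for each characteristic of the field $F$, subject to one necessary restriction in degree $1$. Consequently, the characteristics in which strong homology is additive on locally compact separable metric spaces can form an arbitrary set. Strong homology can even be additive on these spaces over every field without being additive over $\Z$. The models are ccc extensions in which the continuum can be $\aleph_{\omega+1}$, and their construction uses neither scales nor guessing principles.
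\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the derived functors $\dlim^n$ of the inverse limit, and the extent to which their set-theoretic behavior depends on the coefficient group. For an abelian group $G$, let $\A_G$ be the inverse system indexed by ${}^\omega\omega$ with terms $\bigoplus_{i<\omega}G^{f(i)+1}$ and with projections as bonding maps. We write $\A$ for $\A_\Z$.

A homology theory is \emph{additive} if it takes topological sums to direct sums. Marde\v{s}i\'c and Prasolov \cite{MP} found that the groups $\dlim^n\A$, for $n\geq1$, obstruct the additivity of strong homology. The groups $\dlim^n\A_G$ also compute $\Ext^n(\prod_\omega\bigoplus_\omega\Z,G)$ in condensed abelian groups (see \cite{BLH2}). Their vanishing is independent of ZFC. The main steps in its study were the following.

\begin{enumerate}
\item $\dlim^1\A\neq0$ under CH \cite{MP}, and already under $\dfk=\aleph_1$, whereas $\dlim^1\A=0$ under PFA \cite{DSV}.

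\item All the groups $\dlim^n\A$, $n\geq 1$, vanish after a Hechler iteration of weakly compact length \cite{BLH}. In that model strong homology is additive on locally compact separable metric spaces \cite{BBM}. Adding $\beth_\omega$ Cohen reals has the same effect, and makes $\dlim^n\A_G$ vanish for every $G$ \cite{BHLH,Ban}.

\item For each $n$, a scale of length $\omega_n$ together with guessing principles gives $\dlim^n\A\neq0$ \cite{Be,VV}. Casarosa \cite{Cas} removed the need for a scale, and the hypotheses were weakened further in \cite{CLH,Ban2,Cas2}. For $G$ free of rank $\aleph_n$, the assumption $\dfk=\aleph_n$ alone gives $\dlim^n\A_G\neq0$ \cite{CLH}.

\item It is consistent that $\dlim^n\A\neq0$ for all $n\geq2$ \cite{CLH}, and even for all $n\geq1$ \cite{BM}. In both models $\bfk=\dfk=\aleph_{\omega+2}$.
\end{enumerate}

In these results the size of $G$ sometimes matters, but its characteristic does not. Casarosa observes in \cite[Section 3]{Cas} that in degree $1$ nothing but the size of $G$ can matter, and that the reason for this does not extend to higher degrees. One is left with the question whether additivity is a single combinatorial property of the universe, or whether it may hold for some coefficients and fail for others. We show that different characteristics are completely independent of one another. By a \emph{characteristic} we mean $0$ or a prime.

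\begin{maintheorem}
Each of the following holds in some ccc forcing extension of the universe.
\begin{enumerate}
\item Given in advance any function $\nu$ from the characteristics to $\{2,3,\dots\}\cup\{\infty\}$, we have, for every field $F$ and every $n\geq1$,
\[ \dlim^n\A_F\neq0\quad\Longleftrightarrow\quad n\geq\nu(\operatorname{char}F). \]
\item $\dlim^n\A_F=0$ for every field $F$ and every $n\geq1$, but $\dlim^n\A\neq0$ for every $n\geq3$.
\item $\dlim^n\A_G\neq0$ for every $n\geq1$ and every $G\neq0$.
\end{enumerate}
If the ground model satisfies $\mathrm{GCH}$, then $2^{\aleph_0}=\aleph_{\omega+1}$ in these extensions.
\end{maintheorem}

The vanishing of $\dlim^1\A_G$ does not depend on $G\neq0$ (Proposition \ref{degreeone}). So parts (1) and (3) account for all possible ways in which the first nonvanishing degree can depend on the characteristic. The same fact shows that the degree $3$ in part (2) cannot be lowered. In part (3), the value $\aleph_{\omega+1}$ is the least one allowed by Goblot's theorem \cite{Gob}; whether it can be attained was asked in \cite{CLH}. The sets of nonvanishing degrees in the theorem are final segments, and we make no claim about other sets of degrees.

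The topological consequences are as follows.

\begin{corollary}\label{maincor}
For every set $S$ of characteristics there is a ccc extension in which strong homology with coefficients in a field $F$ is additive on locally compact separable metric spaces if and only if $\operatorname{char}F\in S$. There is also a ccc extension in which it is additive on these spaces with coefficients in every field, but not with coefficients in $\Z$.
\end{corollary}

Our forcing adds coherent families of all degrees by finite conditions. A generic coherent family of degree $1$ is added along a scale in \cite{BM}; here every new real is treated as an index, so that no scale is needed. The vanishing proof follows the two-step plan of \cite{BHLH,Ban}: a cocycle is first trivialized on a large set of generic reals by means of a higher-dimensional $\Delta$-system, and the trivialization is then propagated by induction on the degree. In those papers the relevant conditions can always be amalgamated. In our forcing they cannot, and the main new point is to identify the obstruction. It lies in the homology of a product of Eilenberg--MacLane spaces, which we can choose to be visible to some fields and invisible to others.

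Sections 2 and 3 collect the simplicial and homological tools. Section 4 defines the forcing and states a general theorem about it. Section 5 analyzes the amalgamation of conditions, and Section 6 proves the general theorem and the Main Theorem. The passage to strong homology is carried out in the appendix.

\section{Preliminaries and notation}

Put $X=\omega\times\omega$ and $X_h=h\times\omega$. The set $\{i\}\times\omega$ is the $i$-th \emph{column}. Let $\I$ be the ideal of subsets of $X$ that meet each column in a finite set. It is generated by the sets $I_f=\{(i,j)\mid j\leq f(i)\}$, and the terms of $\A_G$ are the groups $\bigoplus_{I_f}G$. We write $\F_\ell$ for the prime field of characteristic $\ell$, so that $\F_0=\Q$, and $[k]$ for $\{0,\dots,k\}$.

Simplicial complexes contain the empty simplex, and cycles and homology are reduced. In particular, $\widetilde H_{-1}$ vanishes exactly when there is a vertex. An $m$-cochain on a complex is a function on the tuples $\bar t=(t_0,\dots,t_m)$, repetitions allowed, whose entries form a simplex. Its coboundary is the usual alternating sum, and these cochains compute ordinary cohomology. A set is identified with the full simplex on it.

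\begin{definition}
Let $\pi=(\pi_m)_{m<\omega}$ be a sequence of countable abelian groups. A \emph{$\pi$-label} on a finite set $D$ is a sequence $\varphi$ of cochains $D^{m+1}\to\pi_m$, for $m<\omega$, all but finitely many of which are zero. We write $\varphi(\bar t)$ for the value of the appropriate cochain at $\bar t$. The label is \emph{closed} if all these cochains are cocycles.
\end{definition}

There are only countably many labels on $D$. Labels can be pulled back along arbitrary maps of finite sets, and closed labels pull back to closed labels. Hence a closed label on $D_0\subseteq D$ extends to a closed label on $D$: pull it back along a retraction, or take zero if $D_0=\emptyset$.

Let $K(\pi)$ be the simplicial set whose $k$-simplices are the closed labels on $[k]$. More generally, for a closed label $\varphi$ on $D$, let $K(\varphi)$ have as $k$-simplices the closed labels on $D\sqcup[k]$ that extend $\varphi$.

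\begin{lemma}\label{labels}
$K(\pi)$ is the weak product of the Eilenberg--MacLane spaces $K(\pi_m,m)$. If $D\neq\emptyset$, then $K(\varphi)$ is contractible.
\end{lemma}

\begin{proof}
Fix an abelian group, and let $C^m$ and $Z^m$ be the simplicial groups of $m$-cochains and $m$-cocycles on the sets $[k]$ with values in it. Every map $\partial\Delta^k\to C^m$ extends to $\Delta^k$, so $C^m$ is contractible. The group $Z^0$ is constant, and there are exact sequences $0\to Z^m\to C^m\to Z^{m+1}\to0$. So $Z^m$ is an Eilenberg--MacLane space in degree $m$, which gives the first statement.

A map $\partial\Delta^k\to K(\varphi)$ is a sequence of cocycles on the join of $D$ with the boundary of $[k]$. If $D\neq\emptyset$, this join is a cone. Each of the cocycles is then a coboundary, or a constant in degree $0$, and so extends to a cocycle on $D\sqcup[k]$. Thus every such map extends to $\Delta^k$.
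\end{proof}

We will need to replace simplicial sets by complexes whose simplices have distinct vertices. The device for this goes back to Segal \cite{Seg}. For a simplicial set $Z$, let $\widehat Z$ have as $k$-cells the pairs $(\tau,z)$, where $\tau\subseteq\omega$ has $k+1$ elements and $z\in Z_k$. The $j$-th face of $(\tau,z)$ is obtained by removing the $j$-th element of $\tau$ and taking the $j$-th face of $z$.

\begin{lemma}\label{tags}
The projection $\widehat Z\to Z$ is an isomorphism in homology.
\end{lemma}

\begin{proof}
If $Z=\Delta^l$, then $\widehat Z$ is the simplicial complex of finite subsets of $[l]\times\omega$ that increase weakly in the first coordinate and strictly in the second. Each finite subcomplex lies in a cone with apex $(l,i)$, for $i$ large, so the lemma holds in this case. The unnormalized chain complexes of $\widehat Z$ and of $Z$, as functors of $Z$, preserve colimits and monomorphisms. The general case therefore follows by induction on skeleta.
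\end{proof}

\section{The inverse systems $\A_G$ and their restrictions}

Let $(J_t)_{t\in T}$ be a family of members of $\I$. For a tuple or finite set $a$ of elements of $T$, put $J_a=\bigcap_{t\in a}J_t$, with $J_\emptyset=X$. Given $A\subseteq T$ and $Y\subseteq X$, define
\[ C^n(A,Y;G)=\prod_{\bar t\in A^{n+1}}\ \bigoplus_{Y\cap J_{\bar t}}G . \]
The differential $\delta$ is the alternating sum of restrictions, and we write $H^n(A,Y;G)$ for the cohomology. A cochain $c$ gives, at each $x\in Y$, an ordinary cochain $c_x$ on the simplex $\{t\in A\mid x\in J_t\}$. The only link between different points $x$ is the requirement that each $c(\bar t)$ have finite support.

\begin{proposition}\label{cech}
If every member of $\I$ is contained in some $J_t$, then $H^n(T,X;G)\cong\dlim^n\A_G$.
\end{proposition}

\begin{proof}
Derived limits are unchanged by restriction to a cofinal subset \cite{Mit}, so we may regard $\A_G$ as the system $Z\mapsto\bigoplus_ZG$ on $(\I,\subseteq)$. For $J\in\I$, let $P_J$ be the projective system that equals $\Z$ on the subsets of $J$ and $0$ elsewhere. The systems $\bigoplus_{\bar t\in T^{n+1}}P_{J_{\bar t}}$ form a projective resolution of the constant system $\Z$, since at each $Z$ they give the chain complex of the nonempty simplex $\{t\mid Z\subseteq J_t\}$. Applying $\Hom(-,\A_G)$ yields $C^\bullet(T,X;G)$.
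\end{proof}

\begin{definition}
For $n\geq1$, a set $B\subseteq T$ is \emph{$n$-acyclic} for $G$ if, for every $Z\in\I$, the following sequence is exact:
\[ 0\to\bigoplus_ZG\to C^0(B,Z;G)\to\dots\to C^n(B,Z;G). \]
\end{definition}

The next lemma is a form of the propagation step of \cite{BHLH}.

\begin{lemma}\label{propagation}
If $B\subseteq A$ is $n$-acyclic for $G$, then the restriction map $H^n(A,Y;G)\to H^n(B,Y;G)$ is injective for every $Y\subseteq X$.
\end{lemma}

\begin{proof}
Consider the double complex
\[ D^{j,k}(A,B)=\prod_{\bar t\in A^{j+1}}\ \prod_{\bar u\in B^{k+1}}\ \bigoplus_{Y\cap J_{\bar t}\cap J_{\bar u}}G , \]
with its two augmentations, from $C^\bullet(A,Y;G)$ and from $C^\bullet(B,Y;G)$. For fixed $\bar t$, the augmented complex in the variable $\bar u$ is exact in degrees below $n$, by hypothesis. Hence $H^n(A,Y;G)\to H^n(\Tot D(A,B))$ is injective.

For fixed $\bar u$, the augmented complex in the variable $\bar t$ is contracted by prefixing $u_0$ to $\bar t$. So the second augmentation is a quasi-isomorphism. The same holds for $D(B,B)$, and therefore the restriction $\Tot D(A,B)\to\Tot D(B,B)$ is a quasi-isomorphism. Thus $H^n(A,Y;G)\to H^n(\Tot D(B,B))$ is injective. This map factors through the restriction to $H^n(B,Y;G)$.
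\end{proof}

We end the section with the restriction in degree $1$. Recall from \cite{MP} that $\dlim^1\A_G=0$ if and only if every family of functions $\phi_f\colon I_f\to G$ that pairwise agree modulo finite sets is \emph{trivial}, that is, agrees modulo finite sets with a single function on $X$.

\begin{proposition}\label{degreeone}
If $\dlim^1\A_G=0$ for one group $G\neq0$, then it vanishes for all groups.
\end{proposition}

\begin{proof}
The hypothesis implies that all such families with values in $2$ are trivial. An arbitrary family $(\phi_f)$ takes at most continuum many values, so we may assume that its values lie in ${}^\omega2$.

Let $\I'$ be the ideal of subsets of $X\times\omega$ that meet each set $\{i\}\times\omega\times\omega$ in a finite set. It is isomorphic to $\I$. For $Z\in\I'$, choose $f$ with $Z\subseteq I_f\times\omega$, and put $\phi'_Z(x,k)=\phi_f(x)(k)$. These functions pairwise agree modulo finite sets, so they are trivialized by some $\psi'\colon X\times\omega\to2$. Let $\psi(x)=\psi'(x,\cdot)$.

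Suppose that $\psi(x)\neq\phi_f(x)$ for infinitely many $x\in I_f$. For each such $x$ choose a coordinate $k_x$ at which they differ. The pairs $(x,k_x)$ form an infinite set $Z\in\I'$, on almost all of which $\psi'$ differs from $\phi'_Z$. This is a contradiction, so $\psi$ trivializes $(\phi_f)$.
\end{proof}

\section{Generic labels}

For each $i<\omega$, fix a sequence $\pi_i=(\pi_{i,m})_{m<\omega}$ of countable abelian groups, and put $K_i=K(\pi_i)$. A \emph{label at $y$} is a $\pi_i$-label, where $i$ is the column of $y$.

We define the forcing together with a set of \emph{indices} $T=\bigsqcup_{\xi<\omega_1}T_\xi$. Let $T_0=\beth_\omega$, and call its elements \emph{free}. A free index $\alpha$ will receive a generic function $f_\alpha$. Every other index will stand for a name for a member of $\I$.

\begin{definition}
A \emph{precondition} $p$ consists of:
\begin{enumerate}
\item a finite set $D_p\subseteq T$ and a \emph{height} $h_p<\omega$;
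\item a function $f^p_\alpha\colon h_p\to\omega$ for each free $\alpha\in D_p$;
\item for each $y\in X_{h_p}$, a label $\varphi^y_p$ at $y$ on the set $D_p$, all but finitely many of these being zero;
\item a finite set $O_p\subseteq(D_p\setminus T_0)\times X$.
\end{enumerate}
An index $t\in D_p$ is \emph{dead} at $y=(i,j)$ in $p$ if either $(t,y)\in O_p$, or $t$ is free, $i<h_p$ and $j>f^p_t(i)$. Otherwise it is \emph{live} at $y$.

We put $q\leq p$ if $D_q\supseteq D_p$, $h_q\geq h_p$, $O_q\supseteq O_p$, the functions and labels of $q$ extend those of $p$, and
\begin{itemize}
\item[$(\ast)$] for each $y\in X_{h_q}\setminus X_{h_p}$, the label $\varphi^y_q$ is closed on the set of those $t\in D_p$ that are live at $y$ in $q$.
\end{itemize}
\end{definition}

This relation is transitive, since a dead index stays dead. Notice that $(\ast)$ is vacuous when the two heights are equal. Write $T_{<\xi}=\bigcup_{\eta<\xi}T_\eta$, and let $p\res\xi$ be the restriction of $p$ to $D_p\cap T_{<\xi}$, with the same height. Restriction preserves the order.

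\begin{definition}
We define $\PP_\xi$ for $1\leq\xi\leq\omega_1$, and $T_\xi$ for $1\leq\xi<\omega_1$, by recursion. The poset $\PP_\xi$ consists of the preconditions $p$ with $D_p\subseteq T_{<\xi}$ such that
\[ p\res\eta\Vdash_{\PP_\eta}y\notin\dot J_t\qquad\text{whenever }(t,y)\in O_p\text{ and }t\in T_\eta . \]
The set $T_\xi$ enumerates the nice $\PP_\xi$-names for members of $\I$ as $(\dot J_t)_{t\in T_\xi}$. We put $\PP=\PP_{\omega_1}$ and call its elements \emph{conditions}.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $q$ be a precondition. If each element of $O_q$ belongs to $O_p$ for some condition $p\geq q$, then $q$ is a condition.
\item If $p\in\PP$, $r\in\PP_\xi$ and $r\leq p\res\xi$, then $p$ and $r$ are compatible. Hence $\PP_\xi$ is a complete suborder of $\PP$.
\item If $t\in D_p\setminus T_0$ and $p\Vdash y\notin\dot J_t$, then adding $(t,y)$ to $O_p$ gives a condition.
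\item $\PP$ is ccc.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we show by induction on $\xi$ that $q\res\xi$ is a condition. Let $(t,y)\in O_q$ with $t\in T_\eta$ and $\eta<\xi$, and take $p$ as in the hypothesis. Then $q\res\eta$ is a condition below $p\res\eta$, so it forces $y\notin\dot J_t$.

For (2), we define $q$ on $D_p\cup D_r$, with height $h_r$, with the functions of $r$, and with $O_q=O_p\cup O_r$. The labels of $q$ extend those of $p$ and $r$. For $y\in X_{h_r}\setminus X_{h_p}$, the label $\varphi^y_r$ is closed on the set $D_0$ of indices in $D_p\cap T_{<\xi}$ that are live at $y$ in $r$. Extend it to a closed label on $D_0\cup(D_p\setminus T_{<\xi})$, using zero if it is zero. Give the value zero to all tuples not yet mentioned. Then $q\leq p,r$, and $q$ is a condition by (1).

In (3), let $t\in T_\eta$. By (2), already $p\res\eta$ forces $y\notin\dot J_t$. The remaining requirements are preserved as in the proof of (1).

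For (4), by the $\Delta$-system lemma any uncountable set of conditions contains two of the same height that agree on the intersection of their domains. Their union, with zero labels on the remaining tuples, lies below both and is a condition by (1).
\end{proof}

Let $\Gen$ be $\PP$-generic over $V$. It is dense to add any given index, and to increase the height; in both cases we can use zero labels. So $\Gen$ yields functions $f_\alpha$ for $\alpha\in T_0$ and, for each $y\in X$, a compatible system of labels $\varphi^y$ on the finite subsets of $T$. Put $J_\alpha=I_{f_\alpha}$ for free $\alpha$, and let $J_t$ be the value of $\dot J_t$ for the other indices.

By the ccc, every member of $\I$ in $V[\Gen]$ appears at some stage $\xi<\omega_1$, and so equals some $J_t$. Thus Proposition \ref{cech} applies. An index $t$ is never dead at a point of $J_t$ in a condition of $\Gen$. Hence $(\ast)$ gives, for every finite $a\subseteq T$,
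\begin{equation}\label{coherence}
\varphi^y\text{ is closed on }a\text{ for all but finitely many }y\in J_a
\end{equation}
(we take $a$ nonempty, so that $J_a$ is finite in each column). Finally, the $f_\alpha$ are distinct, and counting nice names shows that the continuum of $V[\Gen]$ is $(\beth_\omega^{\aleph_0})^V$.

\begin{theorem}\label{general}
The following hold in $V[\Gen]$, for every $n\geq1$.
\begin{enumerate}
\item If $\Hom(\pi_{i,n-1},G)\neq0$ for infinitely many $i$, then $\dlim^n\A_G\neq0$.
\item Let $\F$ be a prime field such that, for all but finitely many $i$, we have $\widetilde H_m(K_i;\F)=0$ for all $m<n$. Then $\dlim^n\A_G=0$ for every $\F$-vector space $G$.
\end{enumerate}
\end{theorem}

The next two sections prove this theorem.

\section{Homogeneous complexes}

\subsection{Copies of a condition}

We begin in $V$ with a higher-dimensional $\Delta$-system. The argument is a standard use of the Erd\H{o}s--Rado theorem; see \cite{LH} for the general theory. We identify a tuple of distinct indices with its set of entries when convenient.

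\begin{lemma}\label{delta}
Let $N\geq1$, let $\mu<\beth_\omega$ be an infinite cardinal, and let $B\subseteq A\subseteq T$ satisfy $|B|\leq\mu$ and $|A\cap T_0|>\beth_{2N}(\mu)$. Let $\dot s$ be a name for a function $[A]^{<\omega}\to\omega$. Then there are
\begin{itemize}
\item disjoint infinite sets $U_0,\dots,U_{N-1}\subseteq(A\cap T_0)\setminus B$, with product $U$,
\item for each $g\in U$, an elementary submodel $M_g$ of a large $H(\theta)$ with $B\cup g\cup\{\PP,\dot s\}\subseteq M_g$, and an injective enumeration $(t_g(\iota))_{\iota<\mu}$ of $T\cap M_g$,
\item sets $S(\iota)\subseteq N$ for $\iota<\mu$,
\end{itemize}
such that the following hold for all $g,g'\in U$.
\begin{enumerate}
\item $t_g(\iota)=t_{g'}(\iota')$ if and only if $\iota=\iota'$ and $g\res S(\iota)=g'\res S(\iota)$.
\item The bijection $t_g(\iota)\mapsto t_{g'}(\iota)$ fixes $B$ pointwise, sends $g_k$ to $g'_k$, preserves freeness, and carries conditions to conditions. If it carries $q$ to $q'$, then for all finite $a\subseteq B$ and $l<\omega$, we have $q\Vdash\dot s(a\cup g)\leq l$ if and only if $q'\Vdash\dot s(a\cup g')\leq l$.
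\end{enumerate}
\end{lemma}

\begin{proof}
For each increasing $N$-tuple $g$ from $(A\cap T_0)\setminus B$, choose $M_g$ of size $\mu$ with $\mu\subseteq M_g$, and choose an enumeration. The data in (2), pulled back along the enumeration, form one of at most $2^\mu$ structures on $\mu$.

Color each set $w$ of $2N$ such indices by two pieces of information. The first is the structure associated with the first $N$ elements of $w$. The second is the list of relations $\{(\iota,\iota')\mid t_g(\iota)=t_{g'}(\iota')\}$, for all $N$-element subsets $g,g'$ of $w$, arranged by their positions in $w$. Since $\beth_{2N}(\mu)^+\to(\omega_1)^{2N}_{2^\mu}$, there is an uncountable homogeneous set. Let $U_0<\dots<U_{N-1}$ be its first $N$ blocks of order type $\omega$. Then (2) holds. Moreover, the truth of $t_g(\iota)=t_{g'}(\iota')$ depends only on $\iota,\iota'$ and on the order relation between $g_k$ and $g'_k$ for each $k$.

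Put $k\in S(\iota)$ if changing only the $k$-th coordinate of $g$ changes $t_g(\iota)$. By homogeneity this does not depend on $g$ or on the change. So $t_g(\iota)$ depends only on $g\res S(\iota)$. Conversely, suppose $t_g(\iota)=t_{g'}(\iota')$ and $g_k\neq g'_k$. After spacing out the coordinates, we can move $g_k$ without changing its order relation to $g'_k$. The equality persists, so $k\notin S(\iota)$. Hence $g$ and $g'$ agree on $S(\iota)$. Then $t_{g'}(\iota)=t_{g'}(\iota')$, and so $\iota=\iota'$.
\end{proof}

Fix such a system and a tuple $g^*\in U$. A \emph{pattern} is a condition $q$ with $g^*\subseteq D_q\subseteq M_{g^*}$. For $g\in U$, let $q_g$ be its copy under the bijection in (2). Copying preserves the order.

By the ccc, $\Gen\cap M_{g^*}$ is directed and meets every dense set that belongs to $M_{g^*}$. So in $V[\Gen]$ we can choose, by recursion on $|a|$, patterns $q^a\in\Gen$ for all finite $a\subseteq B$, such that
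\begin{equation}\label{patterns}
q^a\leq q^{a'}\ \text{ for }a'\subseteq a,\qquad q^a\Vdash\dot s(a\cup g^*)\leq h(a),
\end{equation}
where $h(a)$ is the height of $q^a$. The height $h(\emptyset)$ can be made as large as we wish.

\subsection{Amalgamating copies}

We return to $V$ and fix a pattern $q$, of height $h$. The elements of $U_k$ have \emph{level} $k$, and a \emph{face} is a subset of some $g\in U$. We say that the index $t_g(\iota)$ \emph{involves} the elements $g_k$ with $k\in S(\iota)$. This is well defined by Lemma \ref{delta}(1). Each index involves only finitely many elements, and $g_k$ involves only itself.

For a face $\sigma\subseteq g$, let $D(\sigma)$ be the set of indices of $q_g$ that involve only elements of $\sigma$. It does not depend on $g$. A condition $r$ \emph{supports} a complex $L$ of faces if each $\sigma\in L$ is contained in some $g$ with $r\leq q_g$.

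Suppose that $r$ supports a finite complex $L$, and let $x\in X_{h_r}\setminus X_h$. We describe the ways of attaching new vertices to $L$. Let
\[ W=\{x\}\cup\{y\in X_{h_r}\setminus X_h\mid\varphi^y_r\neq0\}, \]
a finite set. For $y\in W$ and $\sigma\in L$, let $D^y(\sigma)$ be the set of indices in $D(\sigma)$ that are live at $y$ in $r$. By $(\ast)$, the label $\varphi^y_r$ is closed on $D^y(\sigma)$.

\begin{definition}
A \emph{cell} is a triple $e=(\sigma,\tau,\psi)$, where $\sigma\in L$, the set $\tau\subseteq\omega$ is finite, and $\psi=(\psi^y)_{y\in W}$. Each $\psi^y$ is a closed label at $y$ on $D^y(\sigma)\sqcup\tau$ that agrees with $\varphi_r^y$ on $D^y(\sigma)$. The cell has dimension $|\sigma|+|\tau|-1$, and its faces are obtained by shrinking $\sigma$ and $\tau$ and restricting $\psi$. We write $\E=\E(q,r,L,x)$ for the resulting regular cell complex, and identify $L$ with the subcomplex where $\tau=\emptyset$.
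\end{definition}

\begin{lemma}\label{cells}
If $\widetilde H_m(K_i;\F)=0$ for all $m<n$ and all $i\geq h$, then $\widetilde H_m(\E;\F)=0$ for all $m<n$.
\end{lemma}

\begin{proof}
Filter the augmented chain complex of $\E$ by $|\sigma|$. The graded pieces are direct sums, over $\sigma$, of the augmented chain complexes of $\widehat Z_\sigma$ shifted up by $|\sigma|$, where
\[ Z_\sigma=\prod_{y\in W}K\bigl(\varphi^y_r\res D^y(\sigma)\bigr). \]
By Lemma \ref{labels}, each factor is either contractible or equal to some $K_i$ with $i\geq h$. By the K\"unneth theorem and Lemma \ref{tags}, $\widehat Z_\sigma$ has no reduced homology over $\F$ in degrees below $n$. The same is then true of $\E$.
\end{proof}

Let $\E_0\supseteq L$ be a finite subcomplex of $\E$, and let $\E_0'$ be its barycentric subdivision relative to $L$. This is a simplicial complex with a new vertex $v_e$ for each cell $e$ of $\E_0$ outside $L$. Its simplices are those of $L$, together with the sets
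\begin{equation}\label{simplex}
\rho=\sigma\cup\{v_{e_0},\dots,v_{e_l}\},
\end{equation}
where $e_0<\dots<e_l$ are cells outside $L$ and $\sigma\in L$ is a face of $e_0$. For $e=(\sigma,\tau,\psi)$ outside $L$, write $\psi_e=\psi$ and $\mathrm{m}(e)=\max\tau$.

The following lemma is the key point. It says that there is no obstruction to amalgamation other than the one recorded in $\E$.

\begin{lemma}\label{realization}
Suppose that the vertices of $L$ have levels below $k$, and that $k+\dim\E_0<N$. Then we can identify each $v_e$ with an element of $U_{k+\dim e}$, in an injective way, and find $r'\leq r$ such that:
\begin{enumerate}
\item $r'$ supports $\E'_0$;
\item $r'\Vdash x\in J_{v_e}$ for every new vertex $v_e$;
\item $\varphi^x_{r'}(v_{e_0},\dots,v_{e_l})=\psi^x_{e_l}(\mathrm{m}(e_0),\dots,\mathrm{m}(e_l))$ whenever $e_0<\dots<e_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an element of some $U_j$ \emph{fresh} if no index in $D_r$ involves it. All but finitely many elements are fresh, so we can choose the $v_e$ fresh and distinct. The vertices of a simplex $\rho$ as in \eqref{simplex} then have distinct levels. Complete $\rho$ to a tuple $g(\rho)\in U$ using further fresh elements, which are \emph{private} to $\rho$: they are used nowhere else. Write $q_\rho=q_{g(\rho)}$.

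An index of $q_\rho$ either lies in $D(\sigma)\subseteq D_r$, or involves a fresh element and so lies outside $D_r$. In the second case we call it \emph{new}. We assign a cell $e(t)$ to each new index $t$. If $t$ involves an element private to $\rho$, let $e(t)$ be the largest cell $e_l$ of $\rho$. Otherwise let $e(t)$ be the largest cell $e$ such that $t$ involves $v_e$. Then $e(t)$ depends only on $t$, and it is one of the cells $e_0,\dots,e_l$ for every $\rho$ such that $t$ is an index of $q_\rho$.

We now define $r'$. Its height is $h_r$. Its sets $D_{r'}$ and $O_{r'}$ are the unions of the corresponding sets of $r$ and of all the $q_\rho$. On $D_r$ we keep all the data of $r$. In the columns below $h$ we also keep the data of each $q_\rho$. These data are consistent. Indeed, a common index of two copies of $q$ occupies the same position $\iota$ in both, and $r$ extends a copy of $q$ that contains $D(\sigma)$. If $x=(i,j)$, we let the function of each new free index take the value $j$ in all columns from $h$ to $h_r-1$. This ensures (2).

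Next let $y\in W$. For $\rho$ as in \eqref{simplex}, let $D^y_\rho$ be the union of $D^y(\sigma)$ with the set of new indices of $q_\rho$. Map $D^y_\rho$ to the domain of $\psi^y_{e_l}$ by the identity on $D^y(\sigma)$, and by $t\mapsto\mathrm{m}(e(t))$ on new indices. We define $\varphi^y_{r'}$ on $D^y_\rho$ as the pullback of $\psi^y_{e_l}$ along this map. It is closed.

We check that this definition does not depend on $\rho$. On a tuple without new indices it agrees with $\varphi^y_r$. If a tuple contains new indices, let $e$ be the largest of their cells $e(t)$. Since $\sigma$ is a face of $e$, the image of the tuple lies in the domain of $\psi^y_e$, and $\psi^y_e$ is a restriction of $\psi^y_{e_l}$. So the value is determined by the tuple alone. As $e(v_e)=e$, we also get (3).

All label values not yet specified are zero. Then $r'\leq r$, because the heights are equal. To see that $r'\leq q_\rho$, we verify $(\ast)$ at $y\in X_{h_r}\setminus X_h$. If $y\in W$, then the live indices of $q_\rho$ lie in $D^y_\rho$, where the label is closed. If $y\notin W$, then $\varphi^y_{r'}=0$. By Lemma \ref{basic}(1), $r'$ is a condition, and (1) follows.
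\end{proof}

\section{Nonvanishing and vanishing}

Given a cochain $c\in C^n(A,Y;G)$ in $V[\Gen]$, a \emph{support bound} for $c$ is a function $s\colon[A]^{<\omega}\to\omega$ such that $c(\bar t)$ is supported in $X_{s(a)}$ whenever $\bar t\in a^{n+1}$. Every cochain has one. We will apply Lemma \ref{delta} to names for support bounds, so the groups $G$ and the sets $Y$ need not belong to $V$.

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Put $m=n-1$, and choose homomorphisms $\chi_i\colon\pi_{i,m}\to G$, infinitely many of which are nonzero. For $\bar t\in T^{m+1}$ and $y$ in column $i$, let
\[ \Phi_y(\bar t)=\chi_i(\varphi^y(\bar t)). \]
By \eqref{coherence}, the formula $c_y=\delta\Phi_y$ defines a cocycle $c\in C^n(T,X;G)$. Suppose toward a contradiction that $c=\delta b$ with $b\in C^m(T,X;G)$.

Apply Lemma \ref{delta} with $A=T$, $B=\emptyset$, $\mu=\aleph_0$, $N=m+1$, and a name for a support bound of $b$. Let $q=q^\emptyset\in\Gen$ be as in \eqref{patterns}, of height $h$. Fix $i\geq h$ and $\gamma\in\pi_{i,m}$ with $\chi_i(\gamma)\neq0$.

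\begin{claim}
The following set of conditions $r'$ is dense below $q$. There are a point $x$ in column $i$ and an integral $m$-cycle $z$, made of tuples $g\in U$, such that $r'\leq q_g$ and $r'\Vdash x\in J_g$ for all these $g$, and $\varphi^x_{r'}(z)=\pm\gamma$.
\end{claim}

\begin{proof}[Proof of Claim]
Given a condition below $q$, extend it to a condition $r$ of height above $i$ that decides the $i$-th column of $J_t$ for each $t\in D(\emptyset)$. Choose $x$ in column $i$ outside these finitely many finite sets. By Lemma \ref{basic}(3), we may assume that all the indices in $D(\emptyset)$ are dead at $x$ in $r$. The condition $r$ supports $L=\{\emptyset\}$, and $D^x(\emptyset)=\emptyset$.

Define a label $\vartheta$ on $[m+1]$ as follows. On a permutation of $(0,\dots,m)$ its value is $\gamma$ times the sign of the permutation, and on every other tuple its value is zero. This label is closed on each proper subset $\tau$ of $[m+1]$. For each such $\tau$ we form a cell $(\emptyset,\tau,\psi)$, with $\psi^x=\vartheta\res\tau$. For the other $y\in W$, we obtain $\psi^y$ by pulling back $\varphi^y_r\res D^y(\emptyset)$ along the retraction that sends $\tau$ to a fixed element of $D^y(\emptyset)$; if there is no such element, we let $\psi^y=0$. These cells form a subcomplex $\E_0\cong\partial\Delta^{m+1}$.

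Apply Lemma \ref{realization} with $k=0$, and let $z$ be the fundamental cycle of $\E_0'$. Its terms are the tuples $(v_{e_0},\dots,v_{e_m})\in U$ given by the maximal chains of cells. The sequence $(\mathrm{m}(e_0),\dots,\mathrm{m}(e_m))$ is weakly increasing, and it is a permutation of $(0,\dots,m)$ for exactly one chain. Hence $\varphi^x_{r'}(z)=\pm\gamma$.
\end{proof}

Take such an $r'$ in $\Gen$. On the simplex $\{t\mid x\in J_t\}$, the cochain $\Phi_x-b_x$ is a cocycle, so it vanishes on $z$. For each $g$ occurring in $z$ we have $q_g\in\Gen$, so $b(g)$ is supported in $X_h$. Thus $b_x(z)=0$, while $\Phi_x(z)=\pm\chi_i(\gamma)\neq0$. This contradiction shows that $H^n(T,X;G)\neq0$, and Proposition \ref{cech} concludes the proof.
\end{proof}

\subsection{Vanishing}

We now fix $n\geq0$, a prime field $\F$ and a number $i_0$ such that
\begin{equation}\label{hyp}
\widetilde H_m(K_i;\F)=0\qquad\text{for all }m<n\text{ and }i\geq i_0 .
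\end{equation}
For $n=0$ this is automatic. All chains have coefficients in $\F$, and $G$ is an $\F$-vector space.

Consider a system as in Lemma \ref{delta}. For a pattern $q\in\Gen$, a point $x\in X$ and $k\leq N$, let $\HH_k(q,x)$ be the complex of faces $\sigma$ such that $x\in J_\sigma$, all elements of $\sigma$ have level below $k$, and $\sigma\subseteq g$ for some $g$ with $q_g\in\Gen$. Note that $\HH_0(q,x)=\{\emptyset\}$.

\begin{lemma}\label{filling}
Suppose that $q\in\Gen$ has height $h\geq i_0$, that $x\notin X_h$, and that $k+n+1\leq N$. Then every cycle of dimension less than $n$ in $\HH_k(q,x)$ is a boundary in $\HH_{k+n+1}(q,x)$.
\end{lemma}

\begin{proof}
Let $z$ be such a cycle, and let $L$ consist of its simplices and their faces. Both belong to $V$. Choose $r_0\in\Gen$ that supports $L$, has $x\in X_{h_{r_0}}$, and forces $x\in J_\sigma$ for all $\sigma\in L$.

Let $r\leq r_0$. By Lemma \ref{cells}, $z$ is a boundary in a finite subcomplex $\E_0\supseteq L$ of $\E(q,r,L,x)$ of dimension at most $n$. Hence it is a boundary in $\E'_0$. Lemma \ref{realization} gives $r'\leq r$ that forces $\E'_0\subseteq\HH_{k+n+1}(q,x)$. Such conditions are dense below $r_0$, so one of them is in $\Gen$.
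\end{proof}

Define cardinals of $V$ by $\mu_{-1}=\aleph_0$ and $\mu_j=\beth_{2(j+1)^2}(\mu_{j-1})^+$. They are all below $\beth_\omega$. Call $A\subseteq T$ \emph{$j$-large} if $A\in V$ and $|A\cap T_0|\geq\mu_j$.

\begin{lemma}[Base case]\label{base}
Every $0$-large set $A$ is $1$-acyclic for $G$.
\end{lemma}

\begin{proof}
By density, the sets $J_t$ with $t\in A$ cover $X$. So, for $Z\in\I$, a cocycle in $C^0(A,Z;G)$ is the same thing as a function $c\colon Z\to G$ with finite support on each $Z\cap J_t$. We must show that $c$ has finite support.

Apply Lemma \ref{delta} with $B=\emptyset$, $\mu=\aleph_0$, $N=1$ and a support bound of $c$. Let $q=q^\emptyset$, of height $h$, and let $x\in Z\setminus X_h$. By Lemma \ref{filling} for $n=0$, the complex $\HH_1(q,x)$ has a vertex $\alpha$. Then $x\in J_\alpha$ and $q_\alpha\in\Gen$, so $c(x)=0$. Thus $c$ is supported in the finite set $Z\cap X_h$.
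\end{proof}

\begin{lemma}\label{local}
Let $n\geq1$, let $A$ be $n$-large, and let $B\subseteq A$ be a set in $V$ of size at most $\mu_{n-1}$. Then the restriction map $H^n(A,Y;G)\to H^n(B,Y;G)$ is zero for every $Y\subseteq X$.
\end{lemma}

\begin{proof}
Let $c\in C^n(A,Y;G)$ be a cocycle. Apply Lemma \ref{delta} with $\mu=\mu_{n-1}$, $N=(n+1)^2$ and a support bound of $c$. Choose patterns $q^a$ as in \eqref{patterns}, with $h(\emptyset)\geq i_0$.

Fix $x\in Y$, in column $i$. Since $c_x$ is a cocycle on the simplex $\{t\in A\mid x\in J_t\}$, it equals $\delta\beta_x$ for some cochain $\beta_x$. We will show that $\beta_x$ can be chosen to vanish on
\[ \cS=\{a\in[B]^{<\omega}\mid x\in J_a\text{ and }h(a)\leq i\}. \]
If $i<h(\emptyset)$ there is nothing to do. Otherwise $\cS$ is a simplicial complex, and for $k\leq N$ we put
\[ \cS_k=\{a\cup\sigma\mid a\in\cS\text{ and }\sigma\in\HH_k(q^a,x)\}. \]
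The complexes $\HH_k(q^a,x)$ decrease as $a$ increases, so $\cS_k$ is also a simplicial complex. We have $\cS_0=\cS$.

\begin{claim}
Every $(n-1)$-cycle in $\cS$ is a boundary in $\cS_N$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $z$ is an $(n-1)$-cycle in $\cS_k$, where $k+n+1\leq N$, and that each of its simplices has at most $l$ vertices in $B$. Using oriented chains, write the part of $z$ with exactly $l$ vertices in $B$ as a sum of joins $\sum_a a\ast z_a$. Each $z_a$ is a cycle of dimension $n-1-l$ in $\HH_k(q^a,x)$. By Lemma \ref{filling}, $z_a=\partial w_a$ for a chain $w_a$ in $\HH_{k+n+1}(q^a,x)$.

Subtracting the boundary of $(-1)^l\sum_a a\ast w_a$ from $z$, we get a cycle in $\cS_{k+n+1}$ whose simplices have fewer than $l$ vertices in $B$. If $l=0$, this cycle is zero. Starting from $k=0$ and $l=n$, we reach zero after $n+1$ steps.
\end{proof}

The cochain $c_x$ vanishes on $\cS_N$. Indeed, each simplex of $\cS_N$ is contained in a set $a\cup g$ with $(q^a)_g\in\Gen$ and $h(a)\leq i$. By \eqref{patterns} and Lemma \ref{delta}(2), $c(\bar t)$ is supported in $X_{h(a)}$ for all tuples $\bar t$ from this set.

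So $\beta_x$ is a cocycle on $\cS_N$, and by the claim it vanishes on all $(n-1)$-cycles of $\cS$. Since we work over a field, its restriction to $\cS$ is a coboundary, or a constant if $n=1$. This coboundary or constant extends to the whole simplex. Subtracting the extension, we get $\beta_x$ as desired.

Now put $b(\bar t)(x)=\beta_x(\bar t)$ for $\bar t\in B^n$ and $x\in Y\cap J_{\bar t}$. If $a$ is the set of entries of $\bar t$, then $b(\bar t)$ is supported in $J_a\cap X_{h(a)}$, which is finite. Hence $b\in C^{n-1}(B,Y;G)$, and $\delta b$ is the restriction of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Condition \eqref{hyp} holds for $n$, and hence for every smaller degree. We show by induction on $j$, for $1\leq j\leq n$, that $H^j(A,Y;G)=0$ for all $j$-large $A$ and all $Y\subseteq X$.

Given $A$, choose in $V$ a set $B\subseteq A\cap T_0$ of size $\mu_{j-1}$. It is $m$-large for all $m<j$. By Lemma \ref{base} and the induction hypothesis, $B$ is $j$-acyclic for $G$. So the restriction map $H^j(A,Y;G)\to H^j(B,Y;G)$ is injective by Lemma \ref{propagation}. It is also zero, by Lemma \ref{local}. This completes the induction.

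Taking $A=T$ and $Y=X$, we get $\dlim^n\A_G=0$ by Proposition \ref{cech}.
\end{proof}

\subsection{Choosing the groups}

We use one classical fact \cite{Ser}. If $\ell\neq\ell'$ are characteristics and $m\geq1$, then $K(\F_{\ell'},m)$ has no reduced homology over $\F_\ell$.

\begin{proof}[Proof of Main Theorem]
In each case we force with $\PP$ for a suitable choice of the groups $\pi_{i,m}$. Under GCH, the continuum of the extension is $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$.

For (1), let $\pi_{i,m}$ be the direct sum of those $\F_\ell$ for which $\nu(\ell)\leq m+1$. Note that $\pi_{i,0}=0$. Let $F$ be a field of characteristic $\ell$. If $n\geq\nu(\ell)$, then $\Hom(\pi_{i,n-1},F)\neq0$ for all $i$, so $\dlim^n\A_F\neq0$ by Theorem \ref{general}(1).

Suppose instead that $n<\nu(\ell)$. The space $K_i$ is a weak product of spaces $K(\F_{\ell'},m)$ with $m\geq1$. The factors with $\ell'\neq\ell$ have no reduced homology over $\F_\ell$. Those with $\ell'=\ell$ have $m\geq\nu(\ell)-1\geq n$, so they have no reduced homology in degrees below $n$. By the K\"unneth theorem and Theorem \ref{general}(2), $\dlim^n\A_F=0$.

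For (2), let $\ell_i$ be the $i$-th prime. Put $\pi_{i,0}=0$, and $\pi_{i,m}=\F_{\ell_i}$ for $m\geq1$. For each characteristic $\ell$, all but at most one of the spaces $K_i$ have no reduced homology over $\F_\ell$. Hence $\dlim^n\A_F=0$ for all fields $F$ and all $n\geq1$.

On the other hand, each $\F_{\ell_i}$ embeds in $\Q/\Z$, so $\dlim^n\A_{\Q/\Z}\neq0$ for all $n\geq2$. The exact sequence $0\to\A\to\A_\Q\to\A_{\Q/\Z}\to0$ gives
\[ \dlim^{n+1}\A\cong\dlim^n\A_{\Q/\Z}\qquad(n\geq1). \]
Thus $\dlim^n\A\neq0$ for all $n\geq3$.

For (3), let $\pi_{i,m}=\Z$ for all $i$ and $m$, and apply Theorem \ref{general}(1).
\end{proof}

\begin{remark}
The last isomorphism holds whenever the higher derived limits of $\A_\Q$ vanish. Together with Proposition \ref{degreeone}, it then gives $\dlim^1\A=\dlim^2\A=0$. This is why the degree $3$ in part (2) is optimal.
\end{remark}

\begin{remark}
Suppose that $V$ satisfies GCH. By Lemma \ref{base}, any ground model set of $\mu_0=\aleph_3$ free indices gives an unbounded family of functions $f_\alpha$, so $\bfk\leq\aleph_3$ in $V[\Gen]$. If some $\A_G$ has nonzero derived limits in infinitely many degrees, then $\dfk=\aleph_{\omega+1}$ by Goblot's theorem. So, like the models of \cite{Cas}, these models have no scale.
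\end{remark}

\section{Appendix: strong homology}

Here we deduce Corollary \ref{maincor}. The arguments are those of \cite{MP} and \cite{BBM}, and they simplify over a field. We use two standard facts about strong homology $\overline H_\ast$, for which see \cite{MP,Mar}.

First, strong homology satisfies the Eilenberg--Steenrod axioms on closed pairs of metric spaces. Hence it has a Mayer--Vietoris sequence for two closed sets whose interiors cover the space.

Second, let $Y=\bigsqcup_{i<\omega}Y_i$, where each $Y_i$ is the limit of a tower of finite polyhedra $(Y_{i,j})_{j<\omega}$. The spaces $\bigsqcup_iY_{i,f(i)}$, for $f\in{}^\omega\omega$, form a polyhedral resolution of $Y$. This gives a spectral sequence
\begin{equation}\label{spectral}
E_2^{s,k}=\dlim^s_f\ \bigoplus_{i<\omega}H_k(Y_{i,f(i)};G)\ \Longrightarrow\ \overline H_{k-s}(Y;G),
\end{equation}
which converges whenever it degenerates at a finite page. There is a similar sequence for each $Y_i$.

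\begin{proposition}\label{homology}
If strong homology with coefficients in $G$ is additive on locally compact separable metric spaces, then $\dlim^n\A_G=0$ for all $n\geq1$. The converse holds when $G$ is a field.
\end{proposition}

\begin{proof}
Fix $n\geq1$, and let each $Y_i$ be the $(n+1)$-dimensional Hawaiian earring, with $Y_{i,j}$ a wedge of $j+1$ spheres. In \eqref{spectral}, the row $k=0$ comes from a constant system, the row $k=n+1$ comes from $\A_G$, and the other rows are zero. Hence $\overline H_1(Y;G)\cong\dlim^n\A_G$, while $\overline H_1(Y_i;G)=0$. This proves the first statement.

Now let $G=F$ be a field, and suppose that the higher derived limits of $\A_F$ vanish. A tower of finite-dimensional vector spaces is pro-isomorphic to its tower of stable images, which is surjective. It is therefore a retract, in the category of pro-groups, of the tower $(F^{j+1})_j$. So each system in \eqref{spectral} is a retract of $\A_F$, and the spectral sequence is concentrated in $s=0$. Since $\dlim^0\A_F=\bigoplus_\omega F^\omega$, we obtain
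\[ \overline H_k(Y;F)=\bigoplus_i\dlim_jH_k(Y_{i,j};F)=\bigoplus_i\overline H_k(Y_i;F). \]
Thus, for countable sums of compact metric spaces, strong homology is the direct limit of its values on compact subsets.

Finally, let $Y$ be any locally compact separable metric space, and choose a proper map $\rho\colon Y\to[0,\infty)$. Consider the closed sets
\[ Y'=\bigcup_{j<\omega}\rho^{-1}[4j,4j+3],\qquad Y''=\bigcup_{j<\omega}\rho^{-1}[4j+2,4j+5]. \]
Their interiors cover $Y$, and each of $Y'$, $Y''$ and $Y'\cap Y''$ is a countable sum of compact metric spaces. Compare the Mayer--Vietoris sequence of $Y$ with the direct limit of those of the compact sets $\rho^{-1}[0,j]$. By the five lemma, $\overline H_\ast(Y;F)$ is the direct limit of the strong homology groups of the compact subsets of $Y$. A compact subset of a topological sum meets only finitely many summands, so additivity follows.
\end{proof}

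\begin{proof}[Proof of Corollary \ref{maincor}]
Apply Proposition \ref{homology} in the models of the Main Theorem. For the first statement use part (1), with $\nu(\ell)=\infty$ for $\ell\in S$ and $\nu(\ell)=2$ otherwise. For the second use part (2).
\end{proof}

\end{document}
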